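\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbf{Q}_p}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\Kb}{{\overline{K}}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Rg}{\mathbf{Rig}}
\newcommand{\SmR}{\mathbf{SmRig}}
\newcommand{\DA}{\mathbf{DA}}
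\newcommand{\RDA}{\mathbf{RigDA}}
\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Analytic functoriality of the $p$-adic comparison isomorphism\\ for mixed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An effective Voevodsky motive over a $p$-adic field is a complex of sheaves, and so it has a rigid analytification. We prove that the $p$-adic \'etale realization, the filtered de Rham realization and Beilinson's comparison isomorphism of a geometric motive are functorial for all morphisms between analytifications, taken in the derived category of fppf sheaves of $\Q$-vector spaces. For $1$-motives this is a theorem of Sefzig. More generally, we construct the comparison isomorphism on the thick tensor category generated by analytified motives, smooth proper rigid varieties and rigid $1$-motives. The main input is a vanishing theorem proved with Quot schemes. We also study the converse, which asks whether a morphism of rigid analytic motives that respects the comparison isomorphism comes from a morphism of analytifications. It holds whenever the target is a $1$-motive, and it fails for mixed Tate motives.
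\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article shows that the $p$-adic de Rham comparison isomorphism of a mixed motive over a $p$-adic field $K$ depends only on the rigid analytification of the motive. For $1$-motives this is the main theorem of Sefzig \cite[Theorem 3.1]{Sef}, which asserts functoriality for morphisms $M^\rig\to M'^\rig$ in $D^b_\fppf(\Spa(K,O_K),\Q)$. The statement makes sense for every effective motive, since such a motive is, like a $1$-motive, a homotopy invariant complex of sheaves. We prove it for all effective geometric motives. These are not known to be bounded complexes, so we use the unbounded derived category $D_\fppf(\Rg_K)$ of fppf sheaves of $\Q$-vector spaces on rigid spaces over $K$.

\begin{theorem*}[Theorem \ref{thm_main}]
Let $M,M'$ be effective geometric motives over $K$. Every morphism
\[
M^\rig\to M'^\rig
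\]
in $D_\fppf(\Rg_K)$ induces, functorially, a Galois equivariant map of $p$-adic \'etale realizations and a filtered map of de Rham realizations. These correspond to each other under Beilinson's comparison isomorphism.
\end{theorem*}

We deduce this from a formula for the realizations in terms of $M^\rig$ alone. Let $\bQ$ be the complex of sheaves on rigid spaces which computes geometric pro-\'etale cohomology with $\Q_p$-coefficients, and let $\bOm^\bullet$ be the analytic de Rham complex (Section \ref{sect_sheaves}). For $P\in D_\fppf(\Rg_K)$ put
\begin{equation}\label{eq_def}
H^n_\et(P)=\Hom(P,\bQ[n]),\qquad H^n_\dr(P)=\Hom(P,\bOm^\bullet[n]),
\end{equation}
and filter the second group by the images of $\Hom(P,\bOm^{\geq r}[n])$.

\begin{theorem*}[Theorem \ref{thm_general}]
Let $\mathcal T\subset D_\fppf(\Rg_K)$ be the smallest thick tensor subcategory containing the analytifications of effective geometric motives, the smooth proper rigid varieties and the rigid $1$-motives. For $P\in\mathcal T$ the groups \eqref{eq_def} are finite-dimensional, and there is a natural filtered Galois equivariant isomorphism
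\[
H^n_\dr(P)\otimes_KB_\dr\cong H^n_\et(P)\otimes_{\Q_p}B_\dr .
\]
For $P=M^\rig$ one recovers the realizations of $M$, the Hodge filtration and Beilinson's isomorphism.
\end{theorem*}

Let us recall what was known. For algebraic morphisms, the comparison isomorphism on Voevodsky's category is due to D\'eglise and Nizio\l{} \cite{DN}, building on Beilinson \cite{Bei}. For smooth proper rigid varieties it is due to Scholze \cite{Sch13}. Sefzig treats $1$-motives by an explicit formula on the universal vectorial extension, combined with Raynaud's algebraization of analytic morphisms \cite{Ray}. More recently, Nguyen-Dang, Shen and Zhao \cite{NSZ} have studied rigid $1$-motives that need not be algebraic. They show that their Tate modules are potentially semistable, and relate them to Gerth's theory of analytic $p$-divisible groups \cite{Ger}. These methods for $1$-motives rely on commutative groups. For a general motive there is neither a universal extension nor an algebraization theorem, and two difficulties appear.
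\begin{enumerate}[(i)]
\item Analytifications of open varieties are not quasi-compact. A morphism with rational coefficients may have unbounded denominators, and it does not see the compactifications which define the Hodge filtration. Accordingly, \eqref{eq_def} gives the wrong answer for the sheaf freely generated by an open variety: for the affine line, $H^1_\et$ is infinite-dimensional \cite{CN}. In fact, the first theorem becomes false if one allows the additive group (Example \ref{ex_additive}).
\item Beilinson's isomorphism is defined by algebraic semistable compactifications. It has to be recovered from a morphism of sheaves on rigid spaces.
\end{enumerate}
For (ii) we use the description of Scholze's period sheaf by derived de Rham cohomology, due to Guo and Li \cite{GL}. The main new ingredient is the solution of (i). It says that the \emph{homotopy invariant} complex representing a motive behaves like a proper variety, even for cohomology theories which are not homotopy invariant.

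\begin{theorem*}[Theorem \ref{thm_vanishing}]
Let $Q$ be a complex of $h$-sheaves on $K$-schemes whose cohomology vanishes on smooth projective varieties. Assume that, on smooth varieties, its cohomology with supports in codimension $c$ vanishes in degrees less than $c-a$, for a constant $a$. Then $\RHom(M,Q)=0$ for every effective geometric motive $M$.
\end{theorem*}

To prove this, we split the motive of a smooth projective variety $X$ off the $K$-theory of flat families of coherent sheaves on $X$, and approximate the stacks of such families by projective Quot schemes. Approximations of this kind were used for bundles on curves in \cite{BGL} and, with homotopy invariance, in \cite{HPL}. The theorem is close in spirit to the $\A^1$-colocalization of Annala, Hoyois and Iwasa \cite{AHI}, which recovers logarithmic cohomology theories without compactifications. Their results concern $\mathbb P^1$-spectra, whereas we need morphisms out of the underlying complex of sheaves.

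It is natural to ask whether the class of morphisms in the first theorem is the largest possible. The comparison isomorphism is not functorial for all morphisms in Ayoub's category of rigid analytic motives, where the unit disc is contracted \cite[Section 4.1]{Sef}. One may hope that those which respect it are exactly those which come from morphisms of analytifications.

\begin{theorem*}[Theorem \ref{thm_converse}, Example \ref{ex_K2}]
Let $M$ be an effective geometric motive and $N$ a $1$-motive. A morphism of effective rigid analytic motives $\Rig^*M\to\Rig^*N$ respects the comparison isomorphism if and only if it respects the Hodge filtration, if and only if it comes from a morphism $M^\rig\to N^\rig$. This fails for a suitable mixed Tate motive $N$.
\end{theorem*}

The positive part is a motivic form of the $p$-adic Lefschetz $(1,1)$-theorem of Berthelot--Ogus \cite{BO} and Yamashita \cite{Yam}. We do not know whether it holds for Chow motives.

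\subsection{Outline}
Section \ref{sect_motives} reviews motives and Beilinson's construction. Section \ref{sect_vanishing} proves the vanishing theorem and is purely algebraic. The first two theorems are proved in Section \ref{sect_comparison}. Section \ref{sect_converse} contains the converse and the examples. Two technical lemmas are proved in the appendices.

\subsection{Notation and conventions}
The field $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field. We write $G_K$ for its absolute Galois group and $C$ for the completion of $\Kb$. We put $B_i=B_\dr^+/F^i$ and $C(j)=\gr^j_FB_\dr$. Limits, colimits and tensor products of complexes are derived, and $(-)^\wedge$ is derived $p$-completion.

We denote by $\Sch_K$ the category of separated $K$-schemes of finite type, and by $\Rg_K$ the category of separated rigid spaces, viewed as adic spaces. Their subcategories of smooth objects are $\Sm_K$ and $\SmR_K$. All sites are cut off at a suitable cardinal. The closed unit polydisc is $\B^c$.

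For a site $(\mathcal C,\tau)$, let $D_\tau(\mathcal C)$ be the derived $\infty$-category of sheaves of $\Q$-vector spaces. We identify $E\in D_\tau(\mathcal C)$ with the presheaf $U\mapsto E(U)=\RG(U,E)$, which satisfies hyperdescent. For $Z\subset U$ closed, $E_Z(U)$ is the fibre of $E(U)\to E(U\setminus Z)$. The sheaf freely generated by $U$ is $\Q[U]$. A commutative group $G$, regarded as an object of $D_\tau(\mathcal C)$, means $G\otimes\Q$.

A \emph{basis} is a full subcategory $\mathcal B\subset\mathcal C$ whose objects cover every object of $\mathcal C$. A map of complexes of presheaves which is a quasi-isomorphism on $\mathcal B$ is a local equivalence. Hence, for $E\in D_\tau(\mathcal C)$ and any complex of presheaves $P$,
\begin{equation}\label{eq_basis}
\RHom(P,E)=\RHom(P|_{\mathcal B},E|_{\mathcal B}),\qquad E(T)=\varprojlim_{U\to T,\ U\in\mathcal B}E(U).
\end{equation}

\section{Motives and Beilinson's comparison isomorphism}\label{sect_motives}

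\subsection{Motives as complexes of sheaves}
Let $\DA^\eff_\et(K,\Q)\subset D_\et(\Sm_K)$ be the full subcategory of $\A^1$-invariant objects. It is equivalent to Voevodsky's category of effective motives with rational coefficients \cite[Th\'eor\`eme B.1]{Ay14}. Let $M(X)$ be the $\A^1$-localization of $\Q[X]$. From now on, a \emph{motive} is an effective geometric motive, that is, an object of the thick subcategory generated by the $M(X)$ with $X$ smooth and projective \cite[Corollary 3.5.5]{Voe}. We always regard it as an $\A^1$-invariant object of $D_\et(\Sm_K)$. A $1$-motive $[\Lambda\to G]$, placed in degrees $0$ and $1$, is an example \cite{BVK}.

\begin{lemma}\label{lem_retract}
For $X$ smooth and projective, $M(X)$ is a retract of the presheaf $U\mapsto\bK(X\times U)\otimes\Q$ on $\Sm_K$, where $\bK$ is the algebraic $K$-theory spectrum.
\end{lemma}

\begin{proof}
We may assume that $X$ has pure dimension $d$. By cancellation and duality \cite[Section 4.3]{Voe}, $M(X)$ is the presheaf $U\mapsto\RHom(M(X\times U),\Q(d)[2d])$. The motivic spectrum representing rational $K$-theory is the direct sum of the spectra representing $\Q(n)[2n]$, for $n\in\Z$ \cite[Sections 14.1 and 16.1]{CD}.
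\end{proof}

Analytification is given by the colimit-preserving symmetric monoidal functors
\[
D_\et(\Sm_K)\to D_\et(\SmR_K)\to D_\fppf(\Rg_K),\qquad \Q[X]\mapsto\Q[X^\rig].
\]
We write $M^\rig$ for the image of $M$ in either category. The right adjoint sends $E$ to $X\mapsto E(X^\rig)$. A commutative group $G$ has a functorial Breen--Deligne resolution by finite sums of sheaves $\Q[G^r]$ \cite[Theorem 4.10]{SchC}. So the analytification of the sheaf defined by an algebraic group $G$ is the sheaf defined by $G^\rig$, and for $1$-motives the notation $M^\rig$ has its usual meaning.

\subsection{The realizations}
Put $\Gamma_\et(X)=\RG_\et(X_\Kb,\Q_p)$. Let $\Gamma_\dr$ be the filtered object of $D_h(\Sch_K)$ whose value on a smooth $X$ with normal crossings compactification $(\overline X,D)$ is $\RG(\overline X,\Omega^\bullet(\log D))$, with the stupid filtration \cite[Section 3.4]{Bei}. The objects $\Gamma_\et$ and $F^r\Gamma_\dr$ of $D_h(\Sch_K)$ are $\A^1$-invariant. The realizations of a motive are
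\[
H^n_\et(M)=\Hom(M,\Gamma_\et[n]),\qquad H^n_\dr(M)=\Hom(M,\Gamma_\dr[n]),
\]
and the Hodge filtration is induced by $F^\bullet\Gamma_\dr$.

We use the following results from \cite[Sections 2 and 3]{Bei}. A \emph{semistable pair} $(V,\overline V)$ is a smooth $\Kb$-variety $V$ with a proper $O_\Kb$-model $\overline V$, obtained by base change from a semistable compactification over a finite extension of $K$. The scheme $\overline V$ carries the log structure $\can$ of functions invertible on $V$.
\begin{enumerate}[(B1)]
\item The $h$-sheaves on $\Kb$-varieties are the same as the $h$-sheaves on semistable pairs. The analogous statement holds over $K$ for normal crossings compactifications.
\item Let $\mathcal A_i$ be the $h$-sheafification of $(V,\overline V)\mapsto\RG(\overline V,L\Omega^\bullet_{(\overline V,\can)/O_K}/F^i)$. Passing to the generic fibre identifies $\mathcal A_i[1/p]$ with the complex $\Gamma_\dr/F^i$ over $\Kb$.
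\item We have $\mathcal A_i(\Spec\Kb)^\wedge=(L\Omega^\bullet_{O_\Kb/O_K}/F^i)^\wedge$. This is a ring $A_\dr/F^i$ with $(A_\dr/F^i)[1/p]=B_i$, whose graded pieces are free $O_C$-modules of rank one. The map from the completed constant sheaf,
\[
\RG_\et(V,\Z_p)\otimes_{\Z_p}A_\dr/F^i\to\mathcal A_i(V)^\wedge,
\]
is an isomorphism.
\end{enumerate}
The completion map $\mathcal A_i(X_\Kb)[1/p]\to\mathcal A_i(X_\Kb)^\wedge[1/p]$ therefore gives a tower of morphisms
\[
\rho_i\colon\Gamma_\dr/F^i\to\Gamma_\et\otimes_{\Q_p}B_i .
\]
Apply $\Hom(M,-[n])$, pass to the limit in $i$ and extend scalars. The result is
\[
\rho_M\colon H^n_\dr(M)\otimes_KB_\dr\to H^n_\et(M)\otimes_{\Q_p}B_\dr .
\]
For $M=M(X)$ this is the filtered isomorphism of \cite[Theorem 3.6]{Bei}. In general it is the extension to motives considered in \cite[Section 2]{Sef}.

\section{A vanishing theorem for motives}\label{sect_vanishing}

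In this section $K$ may be any field of characteristic zero. By resolution of singularities, smooth affine schemes form a basis for the $h$-topology on $\Sch_K$.

\begin{defn}
An object $Q\in D_h(\Sch_K)$ is \emph{semi-pure} if there is an integer $a$ such that $Q_Z(U)\in D^{\geq c-a}$ for all $c\geq0$, all smooth $U$ and all closed $Z\subset U$ of codimension at least $c$. It is a \emph{boundary complex} if moreover $Q(X)=0$ for every smooth projective $X$.
\end{defn}

Shifts and cones of semi-pure objects are semi-pure. A boundary complex vanishes on all projective schemes, because these admit $h$-hypercovers by smooth projective schemes.

\begin{example}\label{ex_semipure}
The complex $\Gamma_\et$ is semi-pure, since $H^n_Z(U_\Kb,\Q_p)=0$ for $n<2c$. So is $\gr^j_F\Gamma_\dr$. Indeed, by Hodge theory \cite{Del}, its cohomology on $U$ is $\gr^j_FH^n_\dr(U)$, and the restriction $H^n_\dr(U)\to H^n_\dr(U\setminus Z)$ is strict. This restriction is bijective for $n<2c-1$ and injective for $n=2c-1$.
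\end{example}

\begin{theorem}\label{thm_vanishing}
For every motive $M$ and every boundary complex $Q$,
\[
\RHom_{D_\et(\Sm_K)}(M,Q|_{\Sm_K})=0 .
\]
\end{theorem}

For a presheaf of spaces $\mathcal X$ on affine $K$-schemes of finite type, put
\[
Q(\mathcal X)=\RHom(\Q[\mathcal X],Q)=\varprojlim_{T\to\mathcal X}Q(T).
\]
By \eqref{eq_basis} one may restrict to smooth $T$, and for a scheme $\mathcal X$ the notation has its previous meaning. Call $\mathcal X$ \emph{negligible} if $Q(\mathcal X)=0$ for every boundary complex $Q$.

\begin{lemma}\label{lem_negligible}
Disjoint unions of projective schemes are negligible. Negligible presheaves are stable under homotopy colimits and finite products.
\end{lemma}

\begin{proof}
Only products need an argument. Let $\mathcal X,\mathcal Y$ be negligible and let $Q$ be a boundary complex. Put
\[
Q'(T)=Q(\mathcal X\times T)=\varprojlim_{U\to\mathcal X}Q(U\times T),
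\]
where $U$ runs through smooth affine schemes. The limit formula shows that $Q'$ satisfies $h$-hyperdescent and is semi-pure. If $T$ is smooth and projective, then $Q(-\times T)$ is a boundary complex, so $Q'(T)=0$. Thus $Q'$ is a boundary complex, and $Q(\mathcal X\times\mathcal Y)=Q'(\mathcal Y)=0$.
\end{proof}

Fix a smooth projective variety $X$ of dimension $d$ and a very ample bundle $\cO(1)$ on it. Let $T$ be affine and let $\mathcal G$ be a $T$-flat coherent sheaf on $X_T$. By \cite[7.7.6]{EGA}, the functor $T'\mapsto H^0(X_{T'},\mathcal G_{T'})$ is represented by an affine $T$-scheme $V$ of finite type. By Nakayama's lemma and the properness of $X$, the $N$-tuples of sections which generate $\mathcal G$ form an open subscheme of the fibre power $V^N$. Let $Z_N$ be its complement.

\begin{lemma}\label{lem_generate}
If $\mathcal G$ is globally generated and $Q$ is semi-pure, there is an integer $b$ such that $Q_{Z_N}(V^N)\in D^{\geq N-b}$ for all large $N$.
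\end{lemma}

\begin{proof}
The scheme $V$ need not be smooth, or even flat over $T$, so semi-purity does not apply directly. Choose a surjection $\sigma\colon\cO^e\to\mathcal G$. View points of $\A^{eN}$ as matrices $\alpha\colon\cO^N\to\cO^e$, and consider
\[
\mu\colon\A^{eN}\times V^N\to V^N,\qquad(\alpha,s)\mapsto s+\sigma\alpha .
\]
This map has the section $s\mapsto(0,s)$. Hence $Q_{Z_N}(V^N)$ is a retract of $Q_{Z'}(\A^{eN}\times V^N)$, where $Z'=\mu^{-1}(Z_N)$.

We estimate the fibres of the projection $Z'\to V^N$. Let $N\geq e$ and let $s$ be a point of $V^N$ with values in an algebraically closed field $\kappa$. For $x\in X(\kappa)$, the fibre $\mathcal G(x)$ has dimension at most $e$, and
\[
\kappa^{eN}\to\Hom(\kappa^N,\mathcal G(x)),\qquad\alpha\mapsto(s+\sigma\alpha)(x),
\]
is a surjective affine map. In its target, the non-surjective linear maps have codimension at least $N-e+1$. Letting $x$ vary, we see that the fibre $Z'_s\subset\A^{eN}_\kappa$ has codimension at least $c=N-e+1-d$.

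For every smooth affine $U\to V^N$, the pullback $Z'_U$ thus has codimension at least $c$ in the smooth scheme $\A^{eN}\times U$. Applying \eqref{eq_basis} on the $h$-site of $V^N$ gives
\[
Q_{Z'}(\A^{eN}\times V^N)=\varprojlim_{U\to V^N}Q_{Z'_U}(\A^{eN}\times U)\in D^{\geq c-a}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop_stack}
Let $r\geq1$, and let $\mathcal S_r(T)$ be the groupoid of chains of surjections
$\mathcal F_1\twoheadrightarrow\dots\twoheadrightarrow\mathcal F_r$
of $T$-flat coherent sheaves on $X_T$. Then $\mathcal S_r$ is negligible.
\end{prop}

\begin{proof}
Let $\mathcal S^m\subset\mathcal S_r$ be the subpresheaf where $\mathcal F_1(m)$ is globally generated. By Serre's theorem, $\mathcal S_r(T)$ is the increasing union of the $\mathcal S^m(T)$. So it suffices to treat $\mathcal S^m$.

Let $\mathcal V_N\to\mathcal S^m$ classify a chain together with $N$ sections of $\mathcal F_1(m)$, and let $\mathcal V_N^\circ\subset\mathcal V_N$ be the subpresheaf where these sections generate. Then $\mathcal V^\circ_N$ classifies chains of flat quotients of $\cO(-m)^N$. It is an iterated Quot scheme, hence a disjoint union of projective schemes. Appending the zero section gives maps $\mathcal V_N\to\mathcal V_{N+1}$ which preserve these subpresheaves. Denote the colimits by $\mathcal V^\circ\subset\mathcal V$. By Lemma \ref{lem_negligible}, $\mathcal V^\circ$ is negligible.

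Let $Q$ be a boundary complex. For $T\to\mathcal S^m$, the pullback of the pair $(\mathcal V_N,\mathcal V_N^\circ)$ to $T$ is the pair $(V^N,V^N\setminus Z_N)$ attached to $\mathcal G=\mathcal F_1(m)$. Colimits of presheaves commute with pullback, so the fibre of $Q(\mathcal V)\to Q(\mathcal V^\circ)$ is
\[
\varprojlim_{T\to\mathcal S^m}\ \varprojlim_N\,Q_{Z_N}(V^N).
\]
For each $T$ the inner limit vanishes by Lemma \ref{lem_generate}. Thus $Q(\mathcal V)=0$. Finally, the zero sections make $\mathcal S^m$ a retract of $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_vanishing}]
By Lemma \ref{lem_retract} and \eqref{eq_basis}, it suffices to show that $\RHom(\bK_X\otimes\Q,Q)=0$, where $\bK_X$ is the presheaf of connective spectra $U\mapsto\bK(X\times U)$ on smooth affine schemes.

The $U$-flat coherent sheaves on $X\times U$ form an exact category, functorially in $U$. It is closed under kernels of surjections. As $X\times U$ is regular, each of its objects has a finite resolution by vector bundles. By Quillen's resolution theorem its $K$-theory is $\bK_X(U)$. The $r$-th term of its Waldhausen $S$-construction is $\mathcal S_r(U)$, with $\mathcal S_0$ a point. Put $\mathcal X_n=\Omega^\infty(\bK_X[n])$. Then $\mathcal X_1=|\mathcal S_\bullet|$ is negligible by Proposition \ref{prop_stack}.

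The presheaf $\mathcal X_{n+1}$ is the bar construction on $\mathcal X_n$, which is a colimit of finite powers of $\mathcal X_n$. By Lemma \ref{lem_negligible}, all $\mathcal X_n$ with $n\geq1$ are negligible. We conclude because
\[
\bK_X\otimes\Q=\varinjlim_n\ \big(\Q[\mathcal X_n]/\Q[\ast]\big)[-n].\qedhere
\]
\end{proof}

\section{The comparison theorem for motives}\label{sect_comparison}

This section proves the main theorem.

\begin{theorem}\label{thm_main}
Let $M,M'$ be motives over $K$. Every morphism $f\colon M^\rig\to M'^\rig$ in $D_\fppf(\Rg_K)$ induces a $G_K$-equivariant map $f_\et\colon H^n_\et(M')\to H^n_\et(M)$ and a filtered map $f_\dr\colon H^n_\dr(M')\to H^n_\dr(M)$ such that
\[
\rho_M\circ(f_\dr\otimes1)=(f_\et\otimes1)\circ\rho_{M'} .
\]
These maps are compatible with composition, and they are the usual ones if $f$ is algebraic.
\end{theorem}

It is an immediate consequence of the next result, with $f_\et$ and $f_\dr$ given by composition with $f$. Recall that a \emph{rigid $1$-motive} is a complex $[\Lambda\to G]$, where $\Lambda$ is an \'etale lattice and $G$ is an extension of an abeloid variety by a torus \cite{Ray,NSZ}.

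\begin{theorem}\label{thm_general}
Let $\mathcal T\subset D_\fppf(\Rg_K)$ be the smallest thick subcategory which is stable under tensor products and contains $M^\rig$ for every motive $M$, the sheaf $\Q[Y]$ for every smooth proper rigid space $Y$, and all rigid $1$-motives.
\begin{enumerate}[(1)]
\item For $P\in\mathcal T$, the groups \eqref{eq_def} are finite-dimensional, and there is a filtered $G_K$-equivariant isomorphism, natural in $P$,
\[
\rho_P\colon H^n_\dr(P)\otimes_KB_\dr\xrightarrow{\ \sim\ }H^n_\et(P)\otimes_{\Q_p}B_\dr .
\]
Moreover, $\gr^j_FH^n_\dr(P)=\Hom(P,\bOm^j[n-j])$.
\item For a motive $M$ there are natural isomorphisms $H^n_\et(M)\cong H^n_\et(M^\rig)$ of $G_K$-modules and $H^n_\dr(M)\cong H^n_\dr(M^\rig)$ of filtered vector spaces. They identify $\rho_M$ with $\rho_{M^\rig}$.
\end{enumerate}
\end{theorem}

\subsection{Sheaves on rigid analytic spaces}\label{sect_sheaves}
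A family $U_\alpha\to U$ in $\Rg_K$ is a \emph{$v$-cover} if every quasi-compact open of $U$ lies in the image of finitely many quasi-compact opens of the $U_\alpha$. Both fppf covers and proper surjections are $v$-covers. Hence an object $E\in D_v(\Rg_K)$ is also an object of $D_\fppf(\Rg_K)$, and for each $Y\in\Rg_K$ the presheaf
\[
E_Y\colon X\mapsto E(X^\rig\times Y)
\]
belongs to $D_h(\Sch_K)$. Call a smooth affinoid \emph{small} if it has a map to a torus which is a composite of rational embeddings and finite \'etale maps. By resolution of singularities \cite{Tem}, small affinoids form a basis for the $v$-topology.

Using the $v$-site of perfectoid spaces \cite{SchD}, we define two objects of $D_v(\Rg_K)$ with $G_K$-action:
\[
\bQ(U)=\RG_v(U_C,\Q_p),\qquad\bO(U)=\RG_v(U_C,\widehat\cO).
\]
These are also the pro-\'etale cohomology complexes of \cite{Sch13}. The following lemma extends differential forms to the same site; for the \'eh-topology it is due to Guo \cite{Guo}.

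\begin{lemma}\label{lem_forms}
There is a $v$-sheaf $\bOm^j$ on $\Rg_K$ such that $\RG_v(U,\bOm^j)=\RG(U,\Omega^j_{U/K})$, naturally in $U\in\SmR_K$.
\end{lemma}

\begin{proof}
Consider $E(U)=\RG_v(U,\widehat\cO(j))[j]$, without base change to $C$. Let $U$ be small. The sheaf $\widehat\cO(j)$ has a resolution with terms $\gr^{j-k}\cO\B_\dr\otimes\Omega^k$ \cite[Corollary 6.13]{Sch13}. By \cite[Proposition 6.16(ii)]{Sch13}, only the term $k=j$ has cohomology on $U$, namely $\Omega^j(U)$ in degrees $0$ and $1$. Thus $H^0E(U)\cong H^1E(U)\cong\Omega^j(U)$ naturally in $U$, and the other groups vanish.

As small affinoids form a basis, $H^0E$ is a $v$-sheaf $\bOm^j$ extending $\Omega^j$. The only other cohomology sheaf of $E$ is $\mathcal H^1\cong\bOm^j$, and $H^1E(U)\to\mathcal H^1(U)$ is bijective for small $U$. The triangle $\bOm^j\to E\to\bOm^j[-1]$ now gives
\[
H^1_v(U,\bOm^j)=H^2_v(U,\bOm^j)=0,\qquad H^{n}_v(U,\bOm^j)\cong H^{n+2}_v(U,\bOm^j)\quad(n\geq1).
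\]
This proves the claim for small $U$. The general case follows by descent for open covers.
\end{proof}

The de Rham differential extends from the basis, and we obtain a complex $\bOm^\bullet$. Its stupid filtration is complete, since $\bOm^{\geq r}(U)\in D^{\geq r}$ for all $U$.

\subsection{Cohomology with supports}

\begin{lemma}\label{lem_supports}
Let $E$ be one of $\bQ$, $\bO$, $\bOm^j$. If $W$ is a smooth rigid space and $Z\subset W$ is a smooth closed subspace of codimension $c$, then $E_Z(W)\in D^{\geq c}$. Consequently $E_Y$ is semi-pure for every smooth $Y$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by stratifying a closed subscheme by smooth subschemes.

\textbf{Step 1: reduction to a cube.} The complex $E_Z(W)$ is the cohomology of a bounded below complex of sheaves on $W$ supported on $Z$, so it suffices to bound the stalks. By Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{Kie}, each point of $Z$ has a basis of neighbourhoods $Y\times\B^c$, with $Y$ smooth affinoid, meeting $Z$ in $Y\times\{0\}$. The space $\B^c\setminus\{0\}$ is the increasing union over $n$ of the sets $\bigcup_l\{|x_l|\geq|p|^n\}$. Fix $n$ and put $\UU=\{|x|\geq|p|^n\}\subset\B^1$. For $I\subset\{1,\dots,c\}$, let $\UU_I\subset\B^c$ be the product with factor $\UU$ at each $l\in I$ and $\B^1$ elsewhere. Since $D^{\geq c}$ is stable under limits, it suffices to show that the total fibre of the cube $I\mapsto E(Y\times\UU_I)$ lies in $D^{\geq c}$.

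We use one fact about Banach spaces over a non-archimedean field. If $H_0\to H_1$ is an isometric embedding and $H$ is any Banach space, then
\begin{equation}\label{eq_banach}
H\,\widehat\otimes\,[H_0\to H_1]^{\widehat\otimes c}
\end{equation}
has cohomology only in degree $c$. Indeed, $\widehat\otimes$ preserves strict exact sequences \cite[Section 3]{Gru}.

\textbf{Step 2: differential forms.} The restriction $\cO(\B^1)\to\cO(\UU)$ is isometric for the spectral norms. For $E=\bOm^j$, the total fibre is a finite sum of complexes \eqref{eq_banach} for this map, with $H=\Omega^k(Y)$.

\textbf{Step 3: the sheaf $\widehat\cO$.} Identify $\B^1_C$ with the disc $|t-1|\leq|p|$ in the torus. Extracting all $p$-power roots of $t$ gives affinoid perfectoid $\Z_p(1)$-torsors $\widetilde\UU\subset\widetilde\B$ over $\UU_C\subset\B^1_C$, and by taking products, torsors $\widetilde\UU_I$ over $\UU_{I,C}$. The map $\cO(\widetilde\B)\to\cO(\widetilde\UU)$ is isometric. Indeed, at each finite level the spectral norm of a function is determined by the norms of the coefficients of its characteristic polynomial.

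Apply $v$-descent, first in $Y_C$ and then along these torsors. The terms of their \v Cech nerves are products of $\widetilde\UU_I$ with profinite sets. We are therefore reduced to the cubes
\[
I\mapsto\RG_v(S\times_C\widetilde\UU_I,\mathcal F),
\]
with $S$ affinoid perfectoid over $C$ and $\mathcal F=\widehat\cO$ or $\Q_p$. For $\widehat\cO$, which is acyclic on affinoid perfectoids \cite[Proposition 8.8]{SchD}, the total fibre is of the form \eqref{eq_banach}.

\textbf{Step 4: the sheaf $\Q_p$.} The tilt of $\cO(\widetilde\B)\to\cO(\widetilde\UU)$ is again isometric, since $|f|=|f^\sharp|$. So the same argument over $C^\flat$ treats $\mathcal F=\cO^\flat$. The Artin--Schreier sequence $0\to\mathbb F_p\to\cO^\flat\to\cO^\flat\to0$ gives the bound for $\mathbb F_p$, hence for $\Z/p^m$ and, in the limit, for $\Z_p$. The spaces are quasi-compact and quasi-separated, so we may invert $p$.
\end{proof}

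\subsection{Analytic description of the realizations}
There is a natural map $\Gamma_\et(X)\to\bQ(X^\rig)$. By (B1), restriction of logarithmic forms defines a natural filtered map $\res\colon\Gamma_\dr(X)\to\bOm^\bullet(X^\rig)$.

\begin{prop}\label{prop_gaga}
\begin{enumerate}[(1)]
\item For every motive $M$ and all $r$, these maps induce isomorphisms
\begin{align*}
\RHom(M,\Gamma_\et)&\cong\RHom(M^\rig,\bQ),\\
\RHom(M,F^r\Gamma_\dr)&\cong\RHom(M^\rig,\bOm^{\geq r}).
\end{align*}
\item Let $X$ be smooth and projective, let $P\in D_\fppf(\Rg_K)$, and let $E$ be one of $\bQ$, $\bO$, $\bOm^j$. Then
\[
\RHom(M(X)^\rig\otimes P,E)\xrightarrow{\ \sim\ }\RHom(\Q[X^\rig]\otimes P,E).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be a smooth affinoid. For $E=\bQ$ or $\bO$ put $E'_Y=\Gamma_\et\otimes_{\Q_p}E(Y)$. For $E=\bOm^j$ put
\[
E'_Y=\bigoplus_{k=0}^j(\gr^k_F\Gamma_\dr)[k]\otimes_K\Omega^{j-k}(Y).
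\]
These objects satisfy $h$-hyperdescent because all the complexes involved are uniformly bounded below. They are $\A^1$-invariant, and they are semi-pure by Example \ref{ex_semipure}.

External products give a map $E'_Y\to E_Y$. We claim that it is an isomorphism on every smooth projective $X$. For $\bQ$, this holds because the higher direct images of $\Z/p^m$ along $X^\rig_C\times Y_C\to Y_C$ are the constant sheaves $H^n_\et(X_\Kb,\Z/p^m)$ \cite[Theorem 3.7.2]{Hub}. For $\bO$, it then follows from the relative primitive comparison theorem \cite[Corollary 5.11]{Sch13}, by which these direct images, for $m=1$, almost commute with tensoring by $\cO^+/p$. For $\bOm^j$, it is GAGA over the affinoid $Y$ \cite{Kop}.

By Lemma \ref{lem_supports}, the cone $Q$ of $E'_Y\to E_Y$ is thus a boundary complex. Theorem \ref{thm_vanishing} gives
\begin{equation}\label{eq_gaga}
\RHom(M,E'_Y)\cong\RHom(M,E_Y)=\RHom(M^\rig\otimes\Q[Y],E).
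\end{equation}
Taking for $Y$ a point proves the first isomorphism of (1), and the second on graded pieces. This suffices because both filtrations are complete.

For (2), take $M=M(X)$ in \eqref{eq_gaga}. By $\A^1$-invariance the left side is $E'_Y(X)=E_Y(X)$. This proves (2) for $P=\Q[Y]$. In other words, the map between the internal Homs from $M(X)^\rig$ and from $\Q[X^\rig]$ to $E$ is an isomorphism on smooth affinoids. Both internal Homs satisfy $v$-hyperdescent, so the map is an isomorphism.
\end{proof}

\subsection{Construction of the period map}

\begin{construction}\label{constr_gamma}
We follow Beilinson \cite{Bei} and Guo--Li \cite{GL}. Let $S=\Spa(R,R^+)$ be either a smooth affinoid over $K$ or an affinoid perfectoid over $C$, and put
\[
\mathcal D_i(S)=(L\Omega^\bullet_{R^+/O_K}/F^i)^\wedge .
\]

If $S$ is smooth, then $(L_{R^+/O_K})^\wedge$ is a pseudo-coherent complex which becomes the module $\Omega^1(S)$ of continuous differentials after inverting $p$ \cite[Sections 7.1 and 7.2]{GR}. Hence the natural map $\mathcal D_i(S)[1/p]\to\Omega^{<i}(S)$ is an isomorphism.

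If $S$ is perfectoid, then $(L_{R^+/O_\Kb})^\wedge=0$ by \cite[Lemma 3.14]{BMS}. So the graded pieces of $\mathcal D_i(S)$ are the modules $R^+\otimes_{O_C}\gr^j_FA_\dr$ for $j<i$. Thus $\mathcal D_i$ is a $v$-sheaf of $A_\dr/F^i$-algebras on perfectoid spaces over $C$, and it is an iterated extension of copies of $\widehat\cO^+$. Its cohomology on any space is derived $p$-complete. Indeed, on an affinoid perfectoid, $\widehat\cO^+$ has complete $H^0$ and higher cohomology killed by $p$.

Put $\bB_i(U)=\RG_v(U_C,\mathcal D_i[1/p])$. This is a $B_i$-module in $D_v(\Rg_K)$, with graded pieces $\bO(j)=\bO\otimes_CC(j)$ for $0\leq j<i$. For a smooth affinoid $U$, the functoriality of $\mathcal D_i$ gives
\[
\Omega^{<i}(U)\cong\mathcal D_i(U)[1/p]\to\varprojlim_{S\to U_C}\mathcal D_i(S)[1/p]=\bB_i(U),
\]
where $S$ runs through affinoid perfectoids. By \eqref{eq_basis} we obtain a tower of $K$-linear, $G_K$-invariant, multiplicative morphisms in $D_v(\Rg_K)$,
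\[
\gamma_i\colon\bOm^{<i}\to\bB_i .
\]
We also have the tower of maps $\iota_i\colon\bQ\otimes_{\Q_p}B_i\to\bB_i$ given by the $B_i$-algebra structure.
\end{construction}

\subsection{Comparison with Beilinson's construction}

\begin{prop}\label{prop_beilinson}
The following square of presheaves in $X\in\Sm_K$ commutes, compatibly with $i$:
\[
\begin{tikzcd}
(\Gamma_\dr/F^i)(X)\ar[r,"\rho_i"]\ar[d,"\res"']&\Gamma_\et(X)\otimes B_i\ar[d,"\iota_i"]\\
\bOm^{<i}(X^\rig)\ar[r,"\gamma_i"]&\bB_i(X^\rig).
\end{tikzcd}
\]
\end{prop}

\begin{proof}
All maps below are compatible with $i$. Throughout, $S=\Spa(R,R^+)$ denotes a strictly totally disconnected perfectoid space over $C$. Such spaces form a basis of the $v$-site \cite[Section 7]{SchD}.

\textbf{Step 1: a map out of Beilinson's sheaf.} Let $(V,\overline V)$ be a semistable pair. By Lemma \ref{lem_log}, a map $S\to V_C^\rig$ extends uniquely to a map of log schemes $(\Spec R^+,\can)\to(\overline V,\can)$, and the log structure on $R^+$ does not change the completed derived de Rham complex. Pullback therefore gives
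\[
\RG(\overline V,L\Omega^\bullet_{(\overline V,\can)/O_K}/F^i)\to\varprojlim_{S\to V_C^\rig}\mathcal D_i(S)\to\RG_v(V_C^\rig,\mathcal D_i),
\]
naturally in the pair. The target satisfies $h$-hyperdescent and is derived $p$-complete. By (B1) we obtain a natural map $\epsilon\colon\mathcal A_i(V)^\wedge\to\RG_v(V_C^\rig,\mathcal D_i)$ for all $\Kb$-varieties $V$.

\textbf{Step 2: the \'etale side.} For $V=\Spec\Kb$, the map $\epsilon$ is the identity of $A_\dr/F^i$. A map from a completed constant sheaf to a $p$-complete sheaf is determined by its value on the point. So, under (B3), $\epsilon$ induces $\iota_i$ after inverting $p$. Hence $\iota_i\circ\rho_i$ is the composite
\begin{equation}\label{eq_composite}
(\Gamma_\dr/F^i)(X)\to\mathcal A_i(X_\Kb)[1/p]\xrightarrow{\ \epsilon\ }\bB_i(X^\rig).
\end{equation}

\textbf{Step 3: the de Rham side.} Let $V$ be smooth over $K$ or over $\Kb$, and let $S\to V_C^\rig$ be given. Pullback along $\Spec R\to V$, followed by completion, gives
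\[
\RG(V,\Omega^{<i})\to L\Omega^\bullet_{R/K}/F^i=(L\Omega^\bullet_{R^+/O_K}/F^i)[1/p]\to\mathcal D_i(S)[1/p].
\]
Take the limit over $S$, and precompose with the restriction of logarithmic forms to $V$. We get a natural map
\[
\beta_V\colon(\Gamma_\dr/F^i)(V)\to\RG_v(V_C^\rig,\mathcal D_i[1/p]).
\]
The log structure $\can$ is trivial on $\Spec R$. Hence, on semistable pairs, the map of Step 1 induces $\beta_V$ after inverting $p$. By (B1) and (B2) the same holds on all smooth $\Kb$-varieties. Thus \eqref{eq_composite} is $\beta_X$.

To compute $\gamma_i\circ\res$, we may restrict to affine $X$ and to smooth affinoids $U=\Spa(R_0,R_0^+)$ over $X^\rig$, by \eqref{eq_basis}. The composite
\[
\RG(X,\Omega^{<i})\to L\Omega^\bullet_{R_0/K}/F^i\to\mathcal D_i(U)[1/p]\cong\Omega^{<i}(U)
\]
is the pullback of forms. Since completion is natural for the maps $R_0^+\to R^+$, it follows that $\gamma_i\circ\res$ is also $\beta_X$.
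\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_general}]
For $P\in D_\fppf(\Rg_K)$ put $R(P)=\RHom(P,\bQ)$ and $D(P)=\RHom(P,\bOm^\bullet)$. The second complex has the complete filtration $F^rD(P)=\RHom(P,\bOm^{\geq r})$. Call $P$ \emph{good} if the following hold.
\begin{enumerate}[(a)]
\item For each $n$, the spaces $H^nR(P)$ and $\bigoplus_jH^n\gr^j_FD(P)$ are finite-dimensional.
\item The map $R(P)\otimes_{\Q_p}C\to\RHom(P,\bO)$ is an isomorphism.
\item The maps $\gr^j\gamma\colon\bOm^j[-j]\to\bO(j)$ induce an isomorphism
\[
\bigoplus_j\gr^j_FD(P)\otimes_KC(-j)\to\RHom(P,\bO).
\]
\end{enumerate}
Good objects form a thick subcategory.

\textbf{Step 1: $\Q[Y]$ is good for $Y$ smooth and proper.} Conditions (a) and (b) follow from the finiteness of coherent cohomology and from \cite[Theorem 5.1]{Sch13}. Condition (c) is the Hodge--Tate decomposition via the cotangent complex, compare \cite[Section 8.2]{BMS}; we check it for our map. Let $U\subset Y$ be a small affinoid open, with toric coordinates $x_l$. The algebra $H^*(U_C,\widehat\cO)$ is the exterior algebra over $\cO(U_C)$ on the Kummer classes of the $x_l$ \cite[Proposition 3.23 and Lemma 3.24]{SchS}. Beilinson's map for $\G_m$ is a filtered isomorphism. So, by Proposition \ref{prop_beilinson}, $\gr^1\gamma$ sends $d\log x_l$ to the Kummer class of $x_l$ times a generator of $C(1)$. By multiplicativity,
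\[
\bigoplus_j\Omega^j(U_C)(-j)[-j]\to\RG_v(U_C,\widehat\cO)
\]
is an isomorphism. Now (c) follows by descent, since $\RG(Y_C,\Omega^j)=\RG(Y,\Omega^j)\otimes_KC$.

\textbf{Step 2: every object of $\mathcal T$ is good.} Lattices and tori are analytifications of $1$-motives. So $\mathcal T$ is generated, as a thick subcategory, by the objects
\[
M(X_1)^\rig\otimes\dots\otimes M(X_k)^\rig\otimes\Q[Y]\otimes A_1\otimes\dots\otimes A_l,
\]
with $X_1,\dots,X_k$ smooth projective, $Y$ smooth proper, and $A_1,\dots,A_l$ abeloid. By Proposition \ref{prop_gaga}(2), we may replace each $M(X_s)^\rig$ by $\Q[X_s^\rig]$, and so assume that $k=0$. The Breen--Deligne resolutions of the $A_s$ then represent the object by a complex in degrees $\leq0$ with terms $\Q[Y']$, where $Y'$ is smooth and proper. The objects $\bQ$, $\bO$ and $\bOm^j[-j]$ all lie in $D^{\geq0}$. In a given degree, (a), (b) and (c) therefore involve only a finite truncation of this complex, to which Step 1 applies.

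\textbf{Step 3: the isomorphism for good $P$.} By (b) and induction on $i$, the map $\iota_i$ induces $R(P)\otimes B_i\cong\RHom(P,\bB_i)$. The $\gamma_i$ thus give a tower of maps $D(P)/F^i\to R(P)\otimes B_i$. By (a), the limit is a filtered map $D(P)\to R(P)\otimes B_\dr^+$. Extending scalars gives a filtered $G_K$-equivariant map, natural in $P$,
\[
D(P)\otimes_KB_\dr\to R(P)\otimes_{\Q_p}B_\dr .
\]
Its graded pieces are twists of the isomorphism (c). By (a) and completeness, in any bounded range of degrees $D(P)$ agrees with a finite-dimensional complex with a finite filtration. Hence the filtrations on both sides are complete and exhaustive, and the map is a filtered quasi-isomorphism. We define $\rho_P$ as its effect on $H^n$.

It follows that $\dim H^nD(P)=\dim H^nR(P)=\sum_j\dim H^n\gr^j_FD(P)$. So the spectral sequence of the filtration degenerates, which finishes the proof of (1).

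\textbf{Step 4: motives.} The identifications in (2) are those of Proposition \ref{prop_gaga}(1). Apply $\Hom(M,-[n])$ to the square of Proposition \ref{prop_beilinson}. By Step 3 the right vertical map becomes an isomorphism. Hence $\rho_M$ and $\rho_{M^\rig}$ induce the same map $H^n_\dr(M)\to H^n_\et(M)\otimes B_i$ for every $i$, and so they are equal.
\end{proof}

\begin{remark}
The proof only uses morphisms into $v$-sheaves. Theorems \ref{thm_main} and \ref{thm_general} therefore hold with the fppf topology replaced by any topology between the \'etale topology and the $v$-topology.
\end{remark}

\begin{remark}
Via $\rho_P$, the finite-dimensional space $H^n_\et(P)$ embeds equivariantly into the Banach representation $H^n_\dr(P)\otimes_K(F^{-s}B_\dr/F^sB_\dr)$ for large $s$. So it is a continuous de Rham representation, and Fontaine's functor $D_\dr$ sends it to $H^n_\dr(P)$. This applies, for instance, to the cone of a non-algebraic morphism between analytified motives.
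\end{remark}

\section{Morphisms of rigid analytic motives}\label{sect_converse}

Ayoub's category $\RDA^\eff_\et(K,\Q)$ is the full subcategory of $\B^1$-invariant objects of $D_\et(\SmR_K)$ \cite{Ay15}. For a motive $M$, the rigid motive $\Rig^*M$ is the $\B^1$-localization of $M^\rig$. In this section, morphisms are taken in $D_\et(\SmR_K)$ unless stated otherwise. They induce morphisms in $D_\fppf(\Rg_K)$, so Theorem \ref{thm_main} applies to them.

\subsection{The converse for morphisms to a \texorpdfstring{$1$}{1}-motive}

\begin{construction}\label{constr_bar}
Let $G$ be a smooth commutative rigid group with Lie algebra $\mathfrak g$. The exponential identifies a small polydisc subgroup $H$ of $\mathfrak g\otimes_K\G_a^\rig$ with an open subgroup of $G$. As sheaves, $H\otimes\Q=\mathfrak g\otimes_K\cO$. We obtain an injective map $\exp\colon\mathfrak g\otimes_K\cO\to G\otimes\Q$, and we denote its cokernel by $\overline G$.

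For a $1$-motive $N=[u\colon\Lambda\to G]$, consider the complex in degrees $0$ and $1$
\[
\overline N=\big[(u,\exp)\colon(\Lambda\otimes\Q)\oplus(\mathfrak g\otimes_K\cO)\to G^\rig\otimes\Q\big].
\]
It sits in an exact triangle
\begin{equation}\label{eq_triangle}
N^\rig\to\overline N\xrightarrow{\ \delta\ }\mathfrak g\otimes_K\cO\xrightarrow{+1}.
\end{equation}
By Lemma \ref{lem_ball}, $\overline N$ is $\B^1$-invariant. Scalar multiplication is a $\B^1$-homotopy from zero to the identity of $\cO$. Hence $\overline N=\Rig^*N$.

The presheaf $X\mapsto\bOm^\bullet(X^\rig)$ on $\Sm_K$ computes algebraic de Rham cohomology \cite{Kie}, so it is $\A^1$-invariant. As $\cO=\G_a^\rig$, it follows that $\RHom(\cO,\bOm^\bullet)=0$. Therefore $H^0_\dr(N)=\Hom(\Rig^*N,\bOm^\bullet)$. For a morphism $g\colon\Rig^*M\to\Rig^*N$, we define its de Rham realization
\[
g_\dr\colon H^0_\dr(N)\to H^0_\dr(M)
\]
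as pullback along $M^\rig\to\Rig^*M\to\Rig^*N$. Recall that the realizations of $N$ are concentrated in degree $0$.
\end{construction}

\begin{theorem}\label{thm_converse}
Let $M$ be a motive and let $N=[\Lambda\to G]$ be a $1$-motive. For a morphism $g\colon\Rig^*M\to\Rig^*N$, the following are equivalent.
\begin{enumerate}[(i)]
\item $g$ is the localization of a morphism $M^\rig\to N^\rig$.
\item There is a $\Q_p$-linear map $\varphi\colon H^0_\et(N)\to H^0_\et(M)$ with $\rho_M\circ(g_\dr\otimes1)=(\varphi\otimes1)\circ\rho_N$.
\item $g_\dr$ respects the Hodge filtration.
\end{enumerate}
Moreover, there is a long exact sequence
\begin{multline*}
\dots\to\Hom(M^\rig,N^\rig[n])\to\Hom(\Rig^*M,\Rig^*N[n])\\
\to\mathfrak g\otimes_K\big(H^n_\dr(M)/F^1\big)\to\Hom(M^\rig,N^\rig[n+1])\to\cdots.
\end{multline*}
\end{theorem}

\begin{proof}
By Theorem \ref{thm_general}, $\Hom(M^\rig,\cO[n])=H^n_\dr(M)/F^1$. The exact sequence is obtained by applying $\Hom(M^\rig,-)$ to \eqref{eq_triangle}. Theorem \ref{thm_main} shows that (i) implies (ii). Since $\rho_M$ and $\rho_N$ are filtered isomorphisms, (ii) implies (iii).

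Assume (iii), and view $g$ as a map $M^\rig\to\overline N$. We must show that $\delta\circ g=0$. Let $\omega\in\mathfrak g^\vee$, regarded also as an invariant form on $G$. Define $\widetilde\omega\colon\overline N\to\bOm^\bullet$ by
\[
(\lambda,v)\mapsto\omega(v)\ \text{ in degree }0,\qquad x\mapsto x^*\omega\ \text{ in degree }1.
\]
This is a map of complexes, because $u(\lambda)^*\omega=0$, $\exp(v)^*\omega=d(\omega(v))$, and invariant forms on a commutative group are closed. Its restriction to $N^\rig$ factors through $\bOm^{\geq1}$, so its class lies in $F^1H^0_\dr(N)$. Its composite with the projection $\bOm^\bullet\to\cO$ is $\omega\circ\delta$. Hence $\omega\circ\delta\circ g$ is the image of $g_\dr(\widetilde\omega)$ in $H^0_\dr(M)/F^1$, which vanishes by (iii). As $\omega$ is arbitrary, $\delta\circ g=0$.
\end{proof}

\subsection{Examples}

\begin{example}[Non-algebraic morphisms in every degree]
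Let $X$ be smooth and projective. Theorem \ref{thm_converse} with $N=[\Z\to0]$ gives
\[
\Hom(M(X)^\rig,\Q[n])=H^n_\et(X^\rig,\Q).
\]
This is the rational cohomology of the underlying Berkovich space. For a product of $d$ Tate curves it is non-zero for all $0\leq n\leq d$. By contrast, $\Hom(M(X),\Q[n])=0$ for $n>0$.
\end{example}

\begin{example}[Homotopy invariance is necessary in Theorem \ref{thm_main}]\label{ex_additive}
Let $a\in1+p^2O_K$ with $a\neq1$. Consider the complexes
\[
P=[\Z\xrightarrow{\log a}\G_a],\qquad N_a=[\Z\xrightarrow{\ a\ }\G_m].
\]
Both map to $[\Z\to0]$. The map from $P$ is an $\A^1$-equivalence, so it induces an isomorphism on $\Hom(-,\Gamma_\et)$. With rational coefficients, $(\mathrm{id},\exp)$ is a morphism $P^\rig\to N_a^\rig$ over $[\Z\to0]$. If the \'etale realization were functorial for this morphism, the inclusion $\Q_p\to H^0_\et(N_a)$ would split $G_K$-equivariantly. This is false: the Kummer class of $a$ in $H^1(G_K,\Q_p(1))$ is non-zero, because $1+p^2O_K$ is torsion-free and injects into the $p$-completion of $K^\times$.
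\end{example}

\begin{example}[Theorem \ref{thm_converse} fails beyond $1$-motives]\label{ex_K2}
Choose $a,b\in1+pO_K$ algebraically independent over $\Q$. The symbol
\[
\{a,b\}\in K_2(K)\otimes\Q=\Hom(\Q,\Q(2)[2])
\]
is non-zero, since $d\log a\wedge d\log b\neq0$ in $\Omega^2_{K/\Q}$. Let $\pi\colon N\to\Q$ be its fibre. Then $N$ is a mixed Tate motive, and $\pi$ has no section.

The symbol is the composite of the point $(a,b)$ of $\G_m^2$ with the projection $M(\G_m^2)\to\Q(2)[2]$. The map $t\mapsto(1+t(a-1),b)$ is a $\B^1$-homotopy from $(1,b)$ to $(a,b)$. So $\Rig^*\{a,b\}=0$, and $\Rig^*\pi$ has a section $g$. The map $\pi$ induces isomorphisms on $H^0_\et$ and on the filtered space $H^0_\dr$, and $\Q$ has no cohomology in other degrees. Functoriality thus forces the de Rham realization of $g$ to be $\pi_\dr^{-1}$, which satisfies (ii) and (iii).

However, $\pi^\rig$ has no section, even in $D_\fppf(\Rg_K)$. To see this, it suffices to show that $P(\Spec K)\to P^\rig(\Spa K)$ is an isomorphism for every $P\in D_\et(\Sm_K)$. In both sites, every cover of the spectrum of a finite extension of $K$ is refined by a further finite extension. So both sides are the $G_K$-invariants of the stalk at $\Kb$, and with rational coefficients they commute with colimits in $P$. For $P=\Q[X]$, both equal $\Q[X(\Kb)]^{G_K}$.
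\end{example}

\appendix

\section{Log structures on totally disconnected spaces}

Let $S=\Spa(R,R^+)$ be a strictly totally disconnected perfectoid space over $C$. This means that every \'etale cover of $S$ splits. Each connected component of $S$ has a unique closed point $s$, and the open and closed subsets containing $s$ form a basis of its neighbourhoods; see \cite[Section 7]{SchD}. The ring $\cO_{S,s}$ is strictly henselian, and $\cO^+_{S,s}$ is the preimage of a valuation ring of its residue field $k(s)$. We give $\Spec R^+$ the log structure $\can$ of functions invertible on $\Spec R$. For $S=\Spa(C,O_C)$, the second part of the next lemma is due to Beilinson \cite[Section 3.1]{Bei}; we adapt an argument of Bhatt \cite{Bha}.

\begin{lemma}\label{lem_log}
\begin{enumerate}[(1)]
\item For a semistable pair $(V,\overline V)$, every $C$-morphism $S\to V_C^\rig$ is induced by a unique $O_\Kb$-morphism $(\Spec R^+,\can)\to(\overline V,\can)$.
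\item The map $L\Omega^\bullet_{R^+/O_K}/F^i\to\RG_\et(\Spec R^+,L\Omega^\bullet_{(R^+,\can)/O_K}/F^i)$ is an isomorphism after $p$-completion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an affine open $\Spec A\subset\overline V$, consider the locus in $S$ which maps to $\Spec A[1/p]$ and on which finitely many generators of $A$ over $O_\Kb$ have absolute value at most $1$. These loci are open, and they cover $S$ by the valuative criterion of properness. Refine this cover by a finite partition into open and closed subsets $S'$. The resulting maps $A\to\cO^+(S')$ define $\Spec R^+\to\overline V$. This map is unique because $\overline V$ is separated and $R^+\subset R$. It sends $\Spec R$ into $V$, since every maximal ideal of $R$ is the support of a point of $S$. So it respects the log structures.

(2) By the transitivity triangle, it suffices to show that $L_{(T,\can)/T}\otimes\Z/p=0$ for the strict henselization $T$ of $R^+$ at any prime containing $p$. Such a prime determines a connected component of $S$, with closed point $s$, and the local ring at the prime is a localization of $\cO^+_{S,s}$. It is therefore the preimage in $\cO_{S,s}$ of a valuation ring of the algebraically closed field $k(s)$. In particular it is already strictly henselian, so it equals $T$, and $T[1/p]=\cO_{S,s}$.

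Let $\Gamma=T[1/p]^\times/T^\times$ be the value group. The group $T[1/p]^\times$ is divisible and $\Gamma$ is torsion-free. Hence $T^\times$ is divisible, $\Gamma$ is a $\Q$-vector space, and $T[1/p]^\times\to\Gamma$ splits. A splitting gives a chart $P=\Gamma_{\geq0}\to T$ for $\can$. The logarithmic cotangent complex may be computed with this chart \cite[Theorem 8.16]{Ols}. By base change,
\[
L_{(T,\can)/T}=L_{(\Z[P],P)/\Z[P]}\otimes_{\Z[P]}T .
\]
Since $P$ is uniquely $p$-divisible, Frobenius is bijective on the prelog rings $\mathbb F_p[P]$ and $(\mathbb F_p[P],P)$. So this complex vanishes modulo $p$ \cite[Corollary 7.11]{Bha}.
\end{proof}

\section{The rigid motive of a semi-abelian variety}

We use the notation $\overline G$ of Construction \ref{constr_bar}. For constant sheaves and for $\G_m$, computations of the following kind go back to van der Put \cite{vdP}; see also \cite{SchB}.

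\begin{lemma}\label{lem_ball}
If $G$ is an \'etale lattice or the analytification of a semi-abelian variety, then $\overline G$ is a $\B^1$-invariant object of $D_\et(\SmR_K)$.
\end{lemma}

\begin{proof}
We may replace $K$ by a finite extension. The functor $G\mapsto\overline G$ preserves short exact sequences. By Raynaud uniformization \cite{BL}, we may thus assume that $G$ is $\Z$, or $\G_m^\rig$, or an abelian variety $A$ with good reduction $A_0$.

In the last two cases, let $G^+\subset G$ be the open unit polydisc which is the generic fibre of the formal group. On a quasi-compact space, a power of $p$ moves any section of $G^+$ into the image of the exponential. Hence $\overline G=(G/G^+)\otimes\Q$. Consider a geometric point $\Spa(L,L^+)$, with $L$ complete and algebraically closed, and let $\widetilde L=L^\circ/L^{\circ\circ}$. In the three cases, the stalk of $\overline G$ at this point is
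\[
\Q,\qquad\big(L^\times/(1+L^{\circ\circ})\big)\otimes\Q,\qquad A_0(\widetilde L)\otimes\Q .
\]
These groups do not depend on $L^+$, so $\overline G$ is overconvergent on the \'etale site of each smooth space. The formulas also show that its restriction to a geometric fibre of $U\times\B^1\to U$ is the sheaf defined in the same way over $L$. Higher direct images along this map are overconvergent, and their stalks are computed on the fibres \cite[Propositions 2.6.1 and 8.2.3]{Hub}. It therefore suffices to prove that
\[
\RG_\et(\B^1_L,\overline G)=\overline G(L)
\]
for the disc over $\Spa(L,L^\circ)$. This cohomology can be computed on Berkovich's \'etale site \cite[Section 8.3]{Hub}. Since higher Galois cohomology of $\Q$-vector spaces vanishes, it can then be computed on the underlying topological space \cite[Proposition 4.2.4]{Ber}. That space is compact, contractible and of dimension one. This settles the case $G=\Z$.

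Let $G=A$. The completed residue field of a point of the disc has residue field $\widetilde L$ or $\widetilde L(t)$. An abelian variety contains no rational curves, so every point of $A_0$ over the perfection of $\widetilde L(t)$ is constant. Thus $\overline G$ induces a constant sheaf on the topological space, and the claim follows.

Let $G=\G_m^\rig$. Cohomology vanishes in degrees at least $2$ for dimension reasons. Now use the sequence $0\to\cO\to\cO^\times\otimes\Q\to\overline G\to0$ and the acyclicity of $\cO$. In degree $1$ it gives $\Pic(\B^1_L)\otimes\Q=0$. In degree $0$ it gives $\overline G(L)$, because every unit on the disc is a constant times an element of $1+\cO(\B^1_L)^{\circ\circ}$.
\end{proof}

\end{document}
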